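# Mean-field limit and oscillations of multi-class Hawkes systems: elementary proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ditlevsen and Löcherbach showed that a multi-class system of nonlinear Hawkes processes has a Poisson mean-field limit, and that this limit can oscillate when the classes form a negative feedback loop. We give short proofs of both theorems. The first follows from one contraction inequality and the law of large numbers, and holds in total variation for locally integrable kernels. The second follows from a count of sign changes, without the general theory of monotone cyclic feedback systems.

## 1 Introduction

A network of neurons can produce a rhythm although none of its cells has one. Ditlevsen and Löcherbach (2017) [4] established this in the following model. There are $n$ populations, of sizes $N_1,\dots,N_n$. The counting process $Z^N_{k,i}$ records the spikes of neuron $i$ of population $k$, and has intensity

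$$\lambda^N_k(t)=f_k\Big(\sum_{l=1}^n\frac1{N_l}\sum_{j=1}^{N_l}\int_{]0,t[}h_{kl}(t-s)\,dZ^N_{l,j}(s)\Big).\tag{1}$$

Their main result has two halves: propagation of chaos ([4, Theorem 1]) and oscillation of the limit ([4, Theorem 3]). We prove each of them from textbook results only. The two proofs are independent.

### 1.1 Propagation of chaos

The proof in [4] adapts that of Delattre, Fournier and Hoffmann (2016) [3]. It constructs the finite system, constructs the limit and compares them in three separate arguments. These use three lemmas on convolutions, exchangeability, and a variance bound that needs square integrable kernels.

In Section 2 all three steps come from one inequality. Both intensities are fixed points of maps that contract by $1/2$, whatever the population sizes. The distance between the fixed points is therefore controlled by an average of independent variables. We keep the coupling of [3], which combines the method of Sznitman (1991) [14] with the Poisson embedding of Brémaud and Massoulié (1996) [2]. The weighted norm is the device of Bielecki (1956) [1].

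### 1.2 Oscillatory behavior of the limit system

In [4] the oscillation theorem is deduced from Theorem 4.3 of Mallet-Paret and Smith (1990) [12], which rests on their Poincaré–Bendixson theorem and Floquet theory in arbitrary dimension. Results of Hirsch and of Benaïm and Hirsch are added in dimension three.

Section 3 replaces this theory by two direct arguments. For finiteness, we show that a family of periodic orbits could always be continued to larger amplitude, contradicting compactness. For stability, we take the highest orbit that is approached from inside. We also allow $f_k'$ to have zeros, which the hypotheses of [4] permit but those of [12] do not.

Several ingredients are borrowed. The count of sign changes and the planar projection are from [12], and ordered sets for cones of rank two are from Sánchez (2009) [13]. Walther (1991) [16] and Ivanov and Lani-Wayda (2024) [9] obtain a periodic orbit from the strong unstable manifold, as we do. For the existence of a periodic orbit and repulsion from the equilibrium, see also Hastings, Tyson and Webster (1977) [7] and Katz, Giordano and Margaliot (2025) [11]. Lemma 5 uses a Perron–Frobenius argument in the spirit of Fusco and Oliva (1991) [5]. The stability criterion goes back to Ura and Kimura (1960) [15], and the construction of the invariant surface to Hirsch (1988) [8].

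## 2 Interacting Hawkes processes and their large population limit

**Assumption 1.** Each $f_k:\mathbb R\to\mathbb R_+$ is Lipschitz with constant $L$. Each $h_{kl}:\mathbb R_+\to\mathbb R$ is Borel and locally integrable.

In [4] it is also assumed that $f_k\in C^1$, that $h_{kl}\in L^2_{loc}$, and that the proportions of the populations have positive limits.

### 2.1 The setting

A Hawkes process is a family of counting processes with intensities (1) and no common jumps. The intensities determine its law (Jacod (1975) [10]), so we may use any construction.

Let $\pi_{k,i}$, $1\le k\le n$, $i\ge1$, be independent Poisson random measures on $\mathbb R_+^2$ with intensity $ds\,dz$. For a nonnegative predictable process $u=(u_1,\dots,u_n)$ with locally integrable mean, put

$$Z^u_{k,i}(t)=\int_0^t\!\!\int_0^\infty \mathbf 1_{\{z\le u_k(s)\}}\,\pi_{k,i}(ds,dz).$$

These processes have intensities $u_k$ and no common jumps. Moreover, $Z^u_{k,i}$ and $Z^v_{k,i}$ differ by the Poisson points between the graphs of $u_k$ and $v_k$. The compensation formula thus gives, for Borel $g\ge0$,

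$$\mathbb E\int g(s)\,\big|d(Z^u_{k,i}-Z^v_{k,i})\big|(s)=\int g(s)\,\mathbb E|u_k(s)-v_k(s)|\,ds.\tag{2}$$

### 2.2 Mean-field limit and propagation of chaos

The limit equation is

$$\bar Z_k(t)=\int_0^t\!\!\int_0^\infty\mathbf 1_{\{z\le f_k(\sum_l\int_0^s h_{kl}(s-r)\,d\mathbb E\bar Z_l(r))\}}\,\pi_{k,1}(ds,dz),\qquad 1\le k\le n.\tag{3}$$

**Theorem 1.** *Under Assumption 1, equation (3) has a pathwise unique solution with locally bounded mean. Let $P_k$ be the law of $\bar Z_k$. For every $m\ge1$, as $\min_kN_k\to\infty$,*

$$\mathcal L\big(Z^N_{k,i},\ k\le n,\ i\le m\big)\longrightarrow P_1^{\otimes m}\otimes\dots\otimes P_n^{\otimes m}$$

*weakly on the Skorokhod space $D(\mathbb R_+,\mathbb R_+^{nm})$, and in total variation on each bounded time interval.*

**Proof.** Fix $T$. By dominated convergence, there is $\mu$ with $L\sum_{k,l}\int_0^Te^{-\mu t}|h_{kl}(t)|\,dt\le\frac12$. Let $B$ be the complete metric space of nonnegative predictable processes on $[0,T]$, modulo null sets, for which

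$$\|u\|=\sum_k\int_0^Te^{-\mu t}\,\mathbb E|u_k(t)|\,dt<\infty .$$

For $u\in B$ define

$$\Phi_N(u)_k(t)=f_k\Big(\sum_l\frac1{N_l}\sum_{j\le N_l}\int_{]0,t[}h_{kl}(t-s)\,dZ^u_{l,j}(s)\Big),\qquad \Phi(u)_k(t)=f_k\Big(\sum_l\int_0^th_{kl}(t-s)u_l(s)\,ds\Big).$$

1) *Contraction.* Let $\Psi$ be $\Phi_N$ or $\Phi$. By the Lipschitz property and (2),

$$\mathbb E|\Psi(u)_k(t)-\Psi(v)_k(t)|\le L\sum_l\int_0^t|h_{kl}(t-s)|\,\mathbb E|u_l(s)-v_l(s)|\,ds .$$

Multiply by $e^{-\mu t}=e^{-\mu(t-s)}e^{-\mu s}$, integrate, and sum over $k$. This gives

$$\|\Psi(u)-\Psi(v)\|\le\tfrac12\|u-v\|.\tag{4}$$

Since $\Psi(0)$ is constant, $\Psi$ maps $B$ to itself. So $\Phi_N$ and $\Phi$ have unique fixed points $\lambda^N$ and $\lambda$, and $\lambda$ is deterministic. By uniqueness, the fixed points for different $T$ agree.

2) *Identification.* The process $Z^N:=Z^{\lambda^N}$ has the intensities (1). A solution of (3) with locally bounded mean has the form $(Z^u_{k,1})_k$, with $u$ deterministic and $d\mathbb E\bar Z_k=u_k\,ds$. For such a process, (3) says that $u=\Phi(u)$. Hence $(Z^\lambda_{k,1})_k$ is the unique solution. The $Z^\lambda_{k,i}$ are independent, with laws $P_k$.

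3) *Convergence.* By (4), $\|\lambda^N-\lambda\|\le\frac12\|\lambda^N-\lambda\|+\|\Phi_N(\lambda)-\Phi(\lambda)\|$. Therefore

$$\|\lambda^N-\lambda\|\le2L\sum_{k,l}\int_0^T\mathbb E\Big|\frac1{N_l}\sum_{j\le N_l}\big(\xi^j_{kl}(t)-\mathbb E\xi^j_{kl}(t)\big)\Big|\,dt,\qquad \xi^j_{kl}(t)=\int_{]0,t[}h_{kl}(t-s)\,dZ^\lambda_{l,j}(s).\tag{5}$$

The $\xi^j_{kl}(t)$, $j\ge1$, are i.i.d. The integrand in (5) is at most $2(|h_{kl}|*\lambda_l)(t)$, which is integrable on $[0,T]$. For almost every $t$ it tends to $0$, by the law of large numbers in $L^1$. Thus $\|\lambda^N-\lambda\|\to0$. Finally, (2) with $g=\mathbf 1_{[0,T]}$ gives

$$\mathbb P\big(Z^N_{k,i}\not\equiv Z^\lambda_{k,i}\text{ on }[0,T]\text{ for some }k\le n,\ i\le m\big)\le m\,e^{\mu T}\|\lambda^N-\lambda\|\to0 .$$

As $T$ is arbitrary, both convergences follow. ∎

**Remark 1.** If $h_{kl}\in L^2_{loc}$, then $\xi^j_{kl}(t)$ has variance $(h_{kl}^2*\lambda_l)(t)$. In that case (5) gives the rate $\sum_lN_l^{-1/2}$ obtained in [4].

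## 3 Oscillations in monotone cyclic feedback systems

Now let population $k$ receive input only from population $k+1$ (modulo $n$), through the kernel $c_ke^{-\nu_ks}s^{\eta_k}/\eta_k!$. Here $c_k=\pm1$, $\nu_k>0$ and $\eta_k\in\mathbb N_0$. Differentiating the convolutions shows that $\lambda_k=f_k(x^{k,0})$, where $x$ is the solution starting at $0$ of

$$\dot x^{k,l}=-\nu_kx^{k,l}+x^{k,l+1}\quad(0\le l<\eta_k),\qquad \dot x^{k,\eta_k}=-\nu_kx^{k,\eta_k}+c_kf_{k+1}(x^{k+1,0}).\tag{6}$$

This system has dimension $\kappa=n+\sum_k\eta_k$. Suppose that the $f_k$ are non-decreasing and $\prod_kc_k<0$. The equilibrium equations then reduce to a fixed point equation for a continuous non-increasing function, so there is exactly one equilibrium $x^*$.

**Assumption 2.** The $f_k$ are non-decreasing, bounded and analytic, and $\rho:=\prod_kc_kf_k'((x^*)^{k,0})<0$. The equation $\prod_k(\nu_k+\zeta)^{\eta_k+1}=\rho$ has a root with positive real part.

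**Theorem 2.** *Let Assumption 2 hold.*

*(i) The equilibrium $x^*$ is linearly unstable. System (6) has at least one and only finitely many non-constant periodic orbits, and one of them is orbitally asymptotically stable.*

*(ii) If $\kappa=3$, there is a globally attracting invariant Lipschitz surface $\Sigma$, in which $x^*$ is a repellor. Every solution outside the one-dimensional stable manifold of $x^*$ converges to a non-constant periodic orbit.*

**Remark 2.** The statement in [4] omits the exception in (ii), but it is necessary, even for the initial value $0$. Take $n=3$, $\eta_k=0$, $\nu_k=1$, $c_k=-1$ and $f_k(x)=1+\tanh(3x+3)$. Then $x^*=(-1,-1,-1)$ and $\rho=-27$, so Assumption 2 holds. Yet the solution starting at $0$ stays on the diagonal and tends to $x^*$.

The equation in Assumption 2 is the characteristic equation at $x^*$, which gives the instability. It has no root in $[0,\infty[$. So for $\kappa=3$ it has two unstable roots and one negative root, and the stable manifold is a curve. The other assertions are proved in Sections 3.2–3.4. From now on, periodic orbits are understood to be non-constant.

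### 3.1 Counting sign changes

List the coordinates cyclically as $x_i$, $i\in\mathbb Z$, so that (6) reads $\dot x_i=-a_ix_i+G_i(x_{i+1})$ with $a_i>0$. Since $\rho\ne0$, each $G_i$ is analytic and strictly monotone. Choose signs $\varepsilon_i$ such that $\varepsilon_i\varepsilon_{i+1}G_i$ is increasing, and put $y_i=\varepsilon_i(x_i-x_i^*)$. As $\rho<0$, we have $\varepsilon_{i+\kappa}=-\varepsilon_i$, and

$$\dot y_i=-a_iy_i+g_i(y_{i+1}),\qquad y_{i+\kappa}=-y_i.\tag{7}$$

The $g_i$ are analytic and strictly increasing, with $g_i(0)=0$, $b_i:=g_i'(0)>0$ and $b_1\cdots b_\kappa=-\rho$. We extend every vector of $\mathbb R^\kappa$ by $z_{i+\kappa}=-z_i$.

The vector field is a stable linear field plus a bounded one. Hence the solutions that are bounded on $\mathbb R$ fill a compact set $\mathcal A$, which contains every $\omega$-limit set.

The difference $z=y-\tilde y$ of two solutions solves a system

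$$\dot z_i=-a_iz_i+\beta_i(t)z_{i+1},\qquad\beta_i\ge0\text{ analytic},\quad\beta_i\not\equiv0.\tag{8}$$

Here $\beta_i=\int_0^1g_i'(\tilde y_{i+1}+sz_{i+1})\,ds$. If $\beta_i$ vanished identically, $y_{i+1}$ would be constant at a zero of $g_i'$. Then $y$ would be constant, hence $0$, contradicting $b_i>0$. For the same reason, the variational equation along any solution has the form (8). Taking $\tilde y=0$ shows that $y$ itself solves such a system.

For $z$ without zero coordinates, let $V(z)$ be the number of $i\in\{1,\dots,\kappa\}$ with $z_iz_{i+1}<0$. Call $z$ *regular* if $z_{i-1}z_{i+1}<0$ whenever $z_i=0$. The regular vectors form an open set, to which $V$ extends as a locally constant function. Put

$$C^\circ=\{z\text{ regular}:V(z)=1\},\qquad C=\overline{C^\circ}=\bigcup_{j\in\mathbb Z}\{z:z_{j+1},\dots,z_{j+\kappa}\ge0\}.$$

Both sets are invariant under multiplication by nonzero reals. A set $S$ is *ordered* if $S-S\subset C$.

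**Lemma 1.** *A nonzero solution of (8) is regular except at isolated times, and $V(z(t))$ drops strictly at each of them. Consequently:*

*(a) if $z$ is periodic, it is regular at all times;*

*(b) if $z(0)\in C$, then $z(t)\in C^\circ$ for all $t>0$.*

**Proof.** If one coordinate vanished identically, all would. So their zeros are isolated. If $z_i(t_0)=0$, then

$$e^{a_it}z_i(t)=\int_{t_0}^te^{a_is}\beta_i(s)z_{i+1}(s)\,ds.$$

Thus $z_iz_{i+1}$ is negative just before $t_0$ and positive just after. A maximal run $z_{j+1}=\dots=z_{j+m}=0$ at $t_0$ therefore destroys $m$ sign changes and creates at most one, between $j$ and $j+1$. The loss is zero only if $m=1$ and $z_jz_{j+2}<0$. This proves the first assertion, and (a) follows.

For (b), approximating $z(0)$ from $C^\circ$ shows that $z(t)\in C$ for $t\ge0$. So $V=1$ at all regular positive times, and no drop can occur. ∎

**Lemma 2.** *If a solution of (7) does not tend to $0$ as $t\to\infty$, then $y_1$ changes sign at arbitrarily late times.*

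**Proof.** Suppose that $y_1$ eventually keeps one sign. Then $e^{a_0t}y_0$ is eventually monotone, so $y_0$ eventually keeps one sign. By induction, so do all coordinates. As $y_{i+\kappa}=-y_i$, there is an $i$ with $y_i\ge0\ge y_{i+1}$ eventually. Then $\dot y_i\le-a_iy_i$, so $y_i\to0$. Hence $y_{i-1}\to0$, and so on around the loop. ∎

Let $p(y)=(y_1,y_2)$, which is nonzero for regular $y$. When $y_1=0$, the derivative $\dot y_1$ has the sign of $y_2$. So the projection of a regular solution crosses the vertical axis transversally and clockwise. A *passage* is a time at which $y_1=0<y_2$, and its *height* is the value of $y_2$.

Let $y$ be periodic. Lemma 1(a), applied to $y$ and to $y(\cdot+s)-y$, shows that $p(y)$ traces a Jordan curve missing the origin. Its winding number about the origin is minus the number of passages per minimal period, and this number is positive by Lemma 2. So the curve surrounds the origin and has exactly one passage, whose height we call the height of the orbit. In particular, $y_1$ has exactly two zeros per minimal period, both simple.

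### 3.2 Finitely many periodic orbits

For $r\in\mathbb R$, let $(7_r)$ be the system (7) with $g_i(u)$ replaced by $g_i(ru)/r$, or by $b_iu$ if $r=0$. Its flow $\varphi^r_t$ is analytic in all variables. Lemmas 1 and 2 and the last paragraph apply to it unchanged. If $u$ solves $(7_r)$, then $u/m$ solves $(7_{rm})$.

Let $\mathcal M$ be the set of triples $(r,v,T)$ such that $r\ge0$, $p(v)=(0,1)$, and $t\mapsto\varphi^r_t(v)$ has minimal period $T$. Dividing a periodic orbit of (7) by its height $r$ gives a point of $\mathcal M$, which determines the orbit. It suffices to show that $\mathcal M$ is finite.

1) *$\mathcal M$ is compact.* Take points $(r_j,v_j,T_j)\in\mathcal M$, with solutions $u^j$. Divide $u^j$ by $m_j=\min|u^j|$ and shift time, to obtain $w^j$ with $|w^j|\ge|w^j(0)|=1$. It solves $(7_{s_j})$, where $s_j=r_jm_j$ is bounded because $r_ju^j$ lies in $\mathcal A$. Along a subsequence, $s_j\to s$ and $w^j$ converges locally uniformly to a solution $w$ of $(7_s)$ with $|w|\ge1$.

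By Lemma 2, $w_1$ changes sign infinitely often. As $w^j_1$ has only two zeros per period, the $T_j$ are bounded, and we may assume $T_j\to T$. Since $w$ is not constant, $T>0$ and $w$ is $T$-periodic. The zeros of $w_1$ are simple, so there are exactly two per period $T$. Thus $T$ is minimal, and the passage point of $w^j$ converges to that of $w$. Dividing by the heights shows that $(r_j,v_j,T_j)$ converges in $\mathcal M$.

2) *At each point of $\mathcal M$, the derivative of $\Theta(r,v,T)=\varphi^r_T(v)-v$ in the variables $(v_3,\dots,v_\kappa,T)$ is injective.* Let $u$ be the periodic solution. An element of the kernel consists of a number $\tau$ and a solution $z$ of the variational equation along $u$, with $p(z(0))=0$ and $z(T)=z(0)-\tau\dot u(0)$. Since $\dot u$ is a $T$-periodic solution of the same equation,

$$z(kT)=z(0)-k\tau\,\dot u(0)\qquad(k\in\mathbb Z).$$

Suppose $z\ne0$. As $z(0)$ is not regular, $V(z(t))$ drops at $t=0$. So $z$ is not periodic, and $\tau\ne0$. But $\dot u(0)$ is regular by Lemma 1(a). Hence $V(z(kT))=V(\dot u(0))$ for all large $|k|$, of either sign, which contradicts the drop. Thus $z=0$, and then $\tau=0$.

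3) *Conclusion.* Suppose that $\mathcal M$ is infinite. Among its accumulation points choose one with maximal $r$. By step 2 and the analytic implicit function theorem, some $\kappa-1$ components of $\Theta$ vanish near this point exactly on an analytic arc $r\mapsto(r,v(r),T(r))$.

On the arc, the remaining component is an analytic function of $r$ whose zeros accumulate. So it vanishes identically, and the arc consists of periodic solutions. Near the chosen point their first coordinate still has two zeros per period $T(r)$, so this period is minimal. Hence $\mathcal M$ has accumulation points with larger $r$, a contradiction. ∎

### 3.3 A stable periodic orbit

The next lemma describes the flow near the equilibrium. Its proof is in the Appendix.

**Lemma 3.** *(a) There are a linear map $\ell:\mathbb R^\kappa\to\mathbb C$ and $c,\delta>0$ such that $|\ell(y)|\ge c|y|$ on $C$, and $\frac d{dt}|\ell(y)|\ge c|\ell(y)|$ along (7) whenever $y\in C$ and $0<|\ell(y)|\le\delta$. In particular, a solution that enters $C\setminus\{0\}$ remains bounded away from $0$ afterwards.*

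*(b) There is a nonzero solution $y$ such that $y(t)\to0$ as $t\to-\infty$ and $y(\mathbb R)\cup\{0\}$ is ordered.*

On an ordered set the dynamics are planar.

**Lemma 4.** *Let $S$ be a compact invariant ordered set containing $0$. Then differences of distinct points of $S$ lie in $C^\circ$, so $p$ is injective on $S$. On $H=\{r>0:(0,r)\in p(S)\}$, the map $R$ sending a height to the next one is well defined, continuous and strictly increasing. Every nonzero solution in $S$ has monotone heights and converges to a periodic orbit.*

**Proof.** The first claim is Lemma 1(b), applied from an earlier time. Nonzero solutions in $S$ are thus regular, and they have infinitely many passages by Lemmas 3(a) and 2. So $R$ is well defined. It is continuous by transversality, since $p$ is a homeomorphism on $S$.

Projected solutions starting from two different heights are disjoint up to the next zero of $y_1$, by injectivity of $p$. These two arcs cross the right half-plane from the upper to the lower half-axis, so they are nested by the Jordan curve theorem. The same holds in the left half-plane. Hence $R$ is strictly increasing.

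The heights of a solution are therefore monotone. By Lemma 3(a), their limit lies in $H$. It is a fixed point of $R$, and the solution converges to the corresponding periodic orbit. ∎

We need one more fact, also proved in the Appendix.

**Lemma 5.** *An ordered periodic orbit has a neighborhood $U$ such that $y(0)-\tilde y(0)\in C$ for any two solutions that stay in $U$ for all $t\le0$.*

We now complete the proof of Theorem 2(i).

1) *Choice of the orbit.* Call a solution $y$ a *spiral* if it is bounded on $\mathbb R$, the set $y(\mathbb R)\cup\{0\}$ is ordered, and its heights increase strictly. By Lemma 4, applied to the closure of this set, a spiral converges to an ordered periodic orbit.

The solution in Lemma 3(b) is a spiral. Indeed, it converges to a periodic orbit by Lemma 4. Its projection comes from the origin and cannot meet the projection of that orbit. So its heights lie below their limit, and they increase.

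By Section 3.2, we may choose a spiral $y$ whose limit orbit $\Gamma$ has the greatest possible height $r_\Gamma$. Its $\alpha$-limit set $\alpha(y)$ does not meet $\Gamma$. Otherwise it would contain $\Gamma$, and $y$ would have heights arbitrarily close to $r_\Gamma$ at arbitrarily early times. Lemma 4 then gives $\Gamma-(\alpha(y)\cup\{0\})\subset C^\circ$.

Choose a compact neighborhood $U$ of $\Gamma$ so small that:

- Lemma 5 holds in $U$;
- $U-(\alpha(y)\cup\{0\})\subset C^\circ$;
- $U$ meets no other periodic orbit;
- every solution starting in $U$ has a passage within a fixed time.

2) *A solution $w$ that stays in $U$ for all $t\le0$ lies on $\Gamma$.* Fix $s$ and $t$. For large $\tau$, the vectors $w(s-\tau)$, $w(s-\tau)-y(t-\tau)$ and $w(s-\tau)-w(t-\tau)$ lie in $C$, by the first two properties of $U$. By Lemma 1(b), the same holds for $\tau=0$. So the closure of $y(\mathbb R)\cup w(\mathbb R)\cup\{0\}$ is ordered, and Lemma 4 applies to it.

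The heights of $w$ form a monotone sequence $(s_j)_{j\in\mathbb Z}$. As $j\to-\infty$, they tend to a fixed point of $R$ whose orbit meets $U$. This limit must be $r_\Gamma$.

If $(s_j)$ increases strictly, then $w$ is a spiral whose limit orbit is higher than $\Gamma$. This is excluded.

If $(s_j)$ decreases strictly, take a height $r$ of $y$ and an index $j$ with $r<s_j<r_\Gamma$. Then $R^m(r)<R^m(s_j)\le s_j$ for all $m$. This contradicts $R^m(r)\to r_\Gamma$.

So $s_j\equiv r_\Gamma$, and $w$ lies on $\Gamma$.

3) *Stability.* For every $\epsilon>0$ there is $\tau$ such that a solution staying in $U$ during $[t-\tau,t]$ satisfies $d(w(t),\Gamma)<\epsilon$. Otherwise a limit of longer and longer such segments would contradict step 2.

Take $\epsilon$ so small that the $\epsilon$-neighborhood of $\Gamma$ lies in $U$. A solution starting close enough to $\Gamma$ stays in this neighborhood during $[0,\tau]$, by continuity. By the choice of $\tau$, it can have no first exit time afterwards. It thus stays in $U$ forever, and the same estimate with arbitrary $\epsilon$ shows that it converges to $\Gamma$. ∎

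### 3.4 Dimension three

Let $\kappa=3$ and $K=\{z:z_1>0,\ z_2<0,\ z_3>0\}$. The complement of $C$ is $K\cup(-K)$. By Lemma 1(b), each of these two octants is backward invariant for (8). In both of them $\frac d{dt}|z_i|\le-a_i|z_i|$ for every $i$.

So if $z(0)\notin C$, all coordinates of $z$ blow up as $t\to-\infty$. It follows that $\mathcal A$ is ordered. Also, a solution of (7) that never enters $C$ tends to $0$.

1) *The surface.* Let $O$ be the set of points whose backward orbit enters $K$. It is open and invariant, contains $K$, and misses $-K$. Also $O+K\subset O$, by backward invariance of $K$ for differences and because $K+K\subset K$. Hence $\Sigma=\partial O$ is invariant, and is the graph of a Lipschitz function over the plane orthogonal to $(1,-1,1)$. It misses $\pm K$, so $\Sigma\subset C$.

A point $q\in\mathcal A$ is not in $O$, since $\mathcal A\subset C$. But $q+K\subset O$, because the difference blows up backward in $K$ while the orbit of $q$ stays bounded. Thus $\mathcal A\subset\Sigma$, and $\Sigma$ attracts every solution. By Lemma 3(a), $0$ is a repellor in $\Sigma$.

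2) *Convergence.* Let $y$ be a solution that does not tend to $0$. It enters $C^\circ$, stays away from $0$, and has infinitely many passages, with heights $r_j$. Apply Lemma 4 to $S=\mathcal A$. The passage points accumulate only on $\mathcal A\setminus\{0\}$. So if $r_j\to r$ along a subsequence, then $r\in H$ and $r_{j+1}\to R(r)$ along it.

Suppose that a cluster value $r$ of $(r_j)$ satisfies $R(r)>r$, and fix $r'\in\,]r,R(r)[$. There is $\epsilon>0$ such that, for large $j$,

$$r_j\ge r-\epsilon\quad\Longrightarrow\quad r_{j+1}\ge r'.$$

Otherwise we would find a cluster value $r''\ge r$ with $R(r'')\le r'<R(r)$, against monotonicity. It follows that $r_j\ge r'$ for all large $j$, which is absurd. The case $R(r)<r$ is symmetric.

So all cluster values are fixed points of $R$. Hence $r_{j+1}-r_j\to0$, and the cluster values form an interval. By Section 3.2 this interval is a single point, and $y$ converges to the periodic orbit of that height. This proves Theorem 2(ii). ∎

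## 4 Appendix

### 4.1 Proof of Lemma 3

Put $\chi(\zeta)=\prod_{i=1}^\kappa(\zeta+a_i)$. Let $\zeta$ be a root of $\chi=\rho$ with maximal real part. Then $\operatorname{Re}\zeta>0$, and we may take $\operatorname{Im}\zeta>0$. The root is simple, since $\chi'/\chi=\sum_i(\zeta+a_i)^{-1}$ has positive real part. For $\sigma>0$, the modulus $|\chi(\sigma+\mathrm i\omega)|$ increases strictly with $|\omega|$. So all roots other than $\zeta$ and $\bar\zeta$ have smaller real part.

The sum $\sum_i\arg(\zeta+a_i)$ is a positive odd multiple of $\pi$. We claim that it equals $\pi$. Suppose that it is larger. For $\sigma\ge\operatorname{Re}\zeta$, define the continuous function $\omega(\sigma)>0$ by

$$\sum_i\arctan\frac{\omega(\sigma)}{\sigma+a_i}=\pi .$$

Then $\chi(\sigma+\mathrm i\omega(\sigma))$ is a negative real number. Its modulus is less than $|\rho|$ at $\sigma=\operatorname{Re}\zeta$, where $\omega(\sigma)<\operatorname{Im}\zeta$, and it tends to infinity with $\sigma$. This yields a root with larger real part, a contradiction.

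The right and left eigenvectors for $\zeta$ satisfy

$$v_{i+1}=\frac{\zeta+a_i}{b_i}\,v_i,\qquad \psi_i=\frac{b_{i-1}}{\zeta+a_i}\,\psi_{i-1}.$$

By the claim, their arguments are strictly monotone in $i$ and change by exactly $\pi$ in $\kappa$ steps.

(a) Put $\ell(y)=\sum_{i=j+1}^{j+\kappa}\psi_iy_i$, which does not depend on $j$. For $y\in C$, choose $j$ so that all these $y_i$ are nonnegative. The corresponding $\psi_i$ lie in a sector of opening less than $\pi$, so $|\ell(y)|\ge c|y|$. Along (7) we have $\frac d{dt}\ell(y)=\zeta\ell(y)+O(|y|^2)$. This gives (a), after decreasing $c$ if necessary.

(b) Let $E=\{\operatorname{Re}(\xi v):\xi\in\mathbb C\}$. For $\xi\neq0$, some $\kappa$ consecutive $\xi v_i$ lie in the closed right half-plane, so $E\subset C$. As $E$ is invariant under the linearized flow, Lemma 1(b) gives $E\setminus\{0\}\subset C^\circ$.

We use the strong unstable manifold theorem [6, Chapter IX, Theorem 6.1]. It says the following. If a simple pair of eigenvalues has a real part that is positive and exceeds all the others, then there is a $C^1$ surface $W$ through the equilibrium, tangent to the eigenplane of that pair. Solutions starting on $W$ near the equilibrium stay on $W$ and tend to the equilibrium as $t\to-\infty$.

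Near $0$, the chords of $W$ have directions close to $E$, so they lie in $C$. Let $y$ be a nonzero solution on $W$ as above. For all $s,t$ and large $\tau$, both $y(s-\tau)$ and $y(s-\tau)-y(t-\tau)$ lie in $C$. By Lemma 1(b), $y(\mathbb R)\cup\{0\}$ is ordered. ∎

### 4.2 Proof of Lemma 5

Let $\Gamma$ be the orbit and $T$ its period. Suppose that the lemma fails. Then there are solutions $y^j,\tilde y^j$ that stay within $1/j$ of $\Gamma$ for $t\le0$, with $z^j=y^j-\tilde y^j\notin C$ at time $0$. By Lemma 1(b), $z^j(t)\notin C$ for all $t\le0$. After a time shift we may assume $\sup_{t\le0}|z^j(t)|\le2|z^j(0)|$.

Along a subsequence, $y^j$ and $\tilde y^j$ converge to solutions on $\Gamma$. The two limits are the same solution $\gamma$, since differences of distinct points of $\Gamma$ lie in the open set $C^\circ$. Along a further subsequence, $z^j/|z^j(0)|$ converges to a nonzero solution $z$ of the variational equation along $\gamma$. For $t\le0$ it is bounded and lies outside $C^\circ$.

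Let $Q$ be the monodromy matrix, $e=\dot\gamma(0)$, and $D$ the closure of $\{z(-kT):k\ge0\}$. Then $Qe=e$, and $D$ is compact, disjoint from $C^\circ$, and contained in $QD$. By Lemma 1(b), $Q(C\setminus\{0\})\subset C^\circ$. In particular $z(-T)\notin C$. The vector $e$ is a limit of difference quotients on $\Gamma$, so $e\in C$ and hence $e=Qe\in C^\circ$.

Since $C$ is a closed cone and $D\not\subset C$, there is a largest $\theta\ge0$ with $e+\theta D\subset C$. This set does not contain $0$, because $-e\in C^\circ$. Therefore

$$e+\theta D\subset Q(e+\theta D)\subset C^\circ .$$

As $D$ is compact and $C^\circ$ is open, $\theta$ can be increased. This is a contradiction. ∎

## References

[1] A. Bielecki, Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires, *Bull. Acad. Polon. Sci. Cl. III* 4 (1956).

[2] P. Brémaud and L. Massoulié, Stability of nonlinear Hawkes processes, *Ann. Probab.* 24 (1996).

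[3] S. Delattre, N. Fournier and M. Hoffmann, Hawkes processes on large networks, *Ann. Appl. Probab.* 26 (2016); arXiv:1403.5764.

[4] S. Ditlevsen and E. Löcherbach, Multi-class oscillating systems of interacting neurons, *Stochastic Process. Appl.* 127 (2017); arXiv:1512.00265.

[5] G. Fusco and W. M. Oliva, A Perron theorem for the existence of invariant subspaces, *Ann. Mat. Pura Appl.* 160 (1991).

[6] P. Hartman, *Ordinary Differential Equations*, Wiley, 1964.

[7] S. Hastings, J. Tyson and D. Webster, Existence of periodic solutions for negative feedback cellular control systems, *J. Differential Equations* 25 (1977).

[8] M. W. Hirsch, Systems of differential equations which are competitive or cooperative III, *Nonlinearity* 1 (1988).

[9] A. F. Ivanov and B. Lani-Wayda, The strong unstable manifold and periodic solutions in differential delay equations with cyclic monotone negative feedback, arXiv:2408.06548 (2024).

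[10] J. Jacod, Multivariate point processes: predictable projection, Radon–Nikodym derivatives, representation of martingales, *Z. Wahrsch. Verw. Gebiete* 31 (1975).

[11] R. Katz, G. Giordano and M. Margaliot, Instability of equilibrium and convergence to periodic orbits in strongly 2-cooperative systems, arXiv:2503.09155 (2025).

[12] J. Mallet-Paret and H. L. Smith, The Poincaré–Bendixson theorem for monotone cyclic feedback systems, *J. Dynam. Differential Equations* 2 (1990).

[13] L. A. Sánchez, Cones of rank 2 and the Poincaré–Bendixson property for a new class of monotone systems, *J. Differential Equations* 246 (2009).

[14] A.-S. Sznitman, Topics in propagation of chaos, *Lecture Notes in Math.* 1464, Springer, 1991.

[15] T. Ura and I. Kimura, Sur le courant extérieur à une région invariante; théorème de Bendixson, *Comment. Math. Univ. St. Paul.* 8 (1960).

[16] H.-O. Walther, An invariant manifold of slowly oscillating solutions for $\dot x(t)=-\mu x(t)+f(x(t-1))$, *J. Reine Angew. Math.* 414 (1991).
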